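\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\pref[1]{\widehat{#1}}
\newcommand\PP{\mathcal{P}}
\newcommand\CC{\mathcal{C}}
\newcommand\DD{\mathcal{D}}
\newcommand\W{\mathsf{W}}
\newcommand\V{\mathsf{V}}
\newcommand\WQ{\W_{\mathrm{QCat}_n}}
\newcommand\WR{\W_{\mathrm{Rezk}_n}}
\newcommand\WS{\W_{\mathrm{Span}_n}}
\newcommand\Wv{\W_{\mathrm{vert}}}
\newcommand\Ftwo{\mathbb{F}_2}
\newcommand\rel{\rightsquigarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Real}{Real}
\DeclareMathOperator{\Sing}{Sing}

\title{Uniqueness of higher quasi-categories}
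\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara constructed two Quillen equivalences between $n$-quasi-categories and Rezk
$\Theta_n$-spaces. We strengthen his theorem to a characterization. Consider a
cofibrantly generated model category structure on presheaves on $\Theta_n$,
$1\le n\le\omega$, with the monomorphisms as cofibrations. Suppose that, in its
fibrant objects, the relation ``there is a $k$-arrow from $x$ to $y$'' is
transitive for every $k$. We show that if its homotopy theory is abstractly
equivalent to that of Rezk $\Theta_m$-spaces for some $m\ge n$, then $m=n$, the
structure is Ara's, and the equivalence is Ara's up to reversing arrows. The
transitivity hypothesis cannot be removed: for every finite $n$, we construct a
second cartesian structure Quillen equivalent to Rezk's. For $n=1$, it is a model
for $(\infty,1)$-categories on simplicial sets in which edges are spans.
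\end{abstract}

\maketitle

\section*{Introduction}

An $(\infty,n)$-category is a weak higher category whose arrows of dimension
greater than $n$ are invertible. One way of making this precise is to choose a
category of shapes and to put a model category structure on its presheaves. For
$n=1$, presheaves of sets on $\Delta$ lead to quasi-categories and presheaves of
spaces lead to complete Segal spaces. Joyal and Tierney \cite{JT} related these by
two Quillen equivalences. For general $n$, one replaces $\Delta$ by Joyal's
category $\Theta_n$, and presheaves of spaces lead to the $\Theta_n$-spaces of Rezk
\cite{Rezk}.

For presheaves of sets, once the monomorphisms are taken as cofibrations, it
remains to choose the weak equivalences, that is, a $\Theta_n$-localizer in the
sense of Cisinski \cite{Cis}. Cisinski and Joyal proposed the localizer generated
by the spine inclusions. Ara \cite{Ara} found that for $n>1$ it misses some
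equivalences of strict $n$-categories. He added generators, and proved that the
resulting model category of $n$-quasi-categories is related to Rezk's by two
Quillen equivalences. His theorem has since been extended to other enrichments,
including the case $n=\omega$, by Gindi \cite{Gindi}, and to truncated and
groupoidal objects by Brittes \cite{Brittes}. For $n=2$, Maehara \cite{Maehara}
described the fibrant objects by explicit lifting conditions.

These results start from a particular localizer. They do not say whether other
generators would have served equally well, nor even whether the localizer of
Cisinski and Joyal models $(\infty,n)$-categories through some unexpected functor.
The closest results that we know are the unicity theorems of To\"en \cite{Toen} and
of Barwick and Schommer-Pries \cite{BSP}, by which every self-equivalence of the
theory of $(\infty,n)$-categories is a duality, that is, a reversal of the arrows
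of some dimensions. It is also known that every idempotent complete dense full
subcategory of this theory contains $\Theta_n$ (see the introduction of
\cite{Campion}). But for an unknown localizer, the representable presheaves need
not form a full subcategory of the homotopy theory, and an abstract equivalence
says nothing a priori about their images.

\smallskip

In this paper, we prove a converse of Ara's theorem. Call a localizer
\emph{transitive} if, in each of its fibrant objects and for each $k$, the
existence of $k$-arrows $x\to y$ and $y\to z$ implies the existence of a $k$-arrow
$x\to z$. The third arrow need not be related to the first two in any way. Every
localizer containing the spine inclusions is transitive.

Our main result (Theorem~\ref{thm:main}) is that, for $1\le n\le m\le\omega$, an
accessible transitive $\Theta_n$-localizer has the homotopy theory of Rezk
$\Theta_m$-spaces \emph{if and only if} $m=n$ and it is the localizer of
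$n$-quasi-categories. Moreover, every equivalence is then Ara's followed by a
duality. Thus the proposal of Cisinski and Joyal can be repaired by adding
generators in exactly one way. The argument applies, beyond Rezk's model category,
to every localization of simplicial presheaves on $\Theta_m$ in which the
representables are local (Theorem~\ref{thm:general}). It also shows that the
dualities are the only fully faithful limit preserving endofunctors of
$(\infty,n)$-categories (Corollary~\ref{coro:endo}).

One would like to have the same statement with no hypothesis on the localizer. We
show that this is false for every finite $n$ (Theorem~\ref{thm:span}). For $n=1$,
the maps whose edgewise subdivision is a weak categorical equivalence define a
cartesian model category structure on simplicial sets which is Quillen equivalent
to Joyal's and different from it. Our counterexample fails to be transitive only in
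dimension $n$. We do not decide whether each of the conditions in lower dimensions
is needed, and we give no counterexample for $n=\omega$.

The proof of the converse reconstructs the globes one dimension at a time. The main
step is to show that an embedding of $(\infty,n)$-categories into transitive
presheaves must give a direction to the $k$-globe. It combines the failure of
connected components to commute with infinite products with some linear algebra
over $\Ftwo$. We then pass from the globes to all of $\Theta_k$ by fiber products,
an idea that we take from \cite{BSP}. The counterexample uses the simplicial set of
spans, which Dyckerhoff and Kapranov \cite[Section~10.1]{DK} showed to be a Quillen
self-equivalence for the Kan--Quillen structure. A precursor for ordinary
categories is the study of oplax functors out of spans by Dawson, Par\'e and Pronk
\cite{DPP}.

\smallskip
\noindent\textbf{Organization of the paper.}
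Section~1 translates localizers into subcategories of presheaves of spaces.
Section~2 recalls $\Theta_n$ and Ara's theorem. Transitive localizers are
introduced in Section~3. Section~4 contains the main argument, from which the
comparison theorems are deduced in Section~5. The counterexample occupies
Section~6. An appendix provides a criterion for weak equivalences that is used only
in that last section.

\smallskip
\noindent\textbf{Notation.}
For a small category $A$, we write $\pref A$ for its presheaves of sets and
$\PP(A)$ for its $\infty$-category of presheaves of spaces. We regard $A$ and
$\pref A$ as full subcategories of $\PP(A)$. The inclusion of $\pref A$ preserves
limits, filtered colimits and pushouts along monomorphisms. Full subcategories are
assumed closed under equivalences, and limits are small. The \emph{homotopy theory}
of a model category is its underlying $\infty$-category; a zigzag of Quillen
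equivalences induces an equivalence of homotopy theories. The letter $k$ always
denotes a finite integer, and $\omega-1=\omega$.

\section{Preliminaries}

We collect here what we need from Cisinski's theory, following
\cite[Section~2]{Ara}. In this section, $A$ is a regular skeletal Reedy category in
the sense of \cite[1.4]{Ara}.

\begin{paragr}
An \emph{$A$-localizer} is a class $\W$ of morphisms of $\pref A$ which has the
2-out-of-3 property, contains the trivial fibrations, and whose monomorphisms are
closed under pushouts and transfinite compositions. Here trivial fibrations are
defined by the right lifting property against monomorphisms. The localizer is
\emph{accessible} if it is generated by a set, and \emph{cartesian} if it is closed
under binary products. By \cite[Theorem~1.4.3]{Cis}, the accessible localizers are
the classes of weak equivalences of the cofibrantly generated model category
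structures on $\pref A$ with the monomorphisms as cofibrations.
\end{paragr}

\begin{paragr}\label{par:compl}
Let $\Wv$ be the class of objectwise weak homotopy equivalences of simplicial
presheaves on $A$. Let $\W$ be an accessible $A$-localizer. Its \emph{simplicial
completion} $\W_\Delta$ is the $(A\times\Delta)$-localizer generated by $\Wv$ and
by the morphisms $f$ all of whose rows $f_{\bullet,q}$ are in $\W$. It is
accessible, and there are two Quillen equivalences
\[
p^*:\pref A\rightleftarrows\pref{A\times\Delta}:i_0^*,
\qquad
\Real:\pref{A\times\Delta}\rightleftarrows\pref A:\Sing
\]
between the model categories of $\W$ and of $\W_\Delta$ \cite[2.18--2.23]{Ara}. The
functor $p^*$ regards a presheaf as a discrete simplicial presheaf. The second
adjunction depends on a cosimplicial resolution.
\end{paragr}

\begin{paragr}\label{par:loc}
Let $\V$ be an accessible $(A\times\Delta)$-localizer containing $\Wv$. Its model
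category is a left Bousfield localization of the injective model category of
simplicial presheaves \cite[A.11]{Ara}. Its homotopy theory is therefore a
reflective subcategory $\Loc(\V)$ of $\PP(A)$, and $\V$ consists of the morphisms
inverted by the reflector.

For an accessible $A$-localizer $\W$, we put $\Loc(\W)=\Loc(\W_\Delta)$. By the
previous paragraph, the composite $\pref A\to\PP(A)\to\Loc(\W)$ inverts exactly
$\W$ and identifies $\Loc(\W)$ with the homotopy theory of $\W$. In particular,
$\W_\Delta$ determines $\W$.
\end{paragr}

\begin{lemma}\label{lemma:create}
Let $F:\PP(A)\to\CC$ be a functor to a presentable $\infty$-category, with a fully
faithful right adjoint $R$. Suppose that $F$ preserves finite products and that
there is a monomorphism $\ast\amalg\ast\to I$ in $\pref A$ with $F(I)$ terminal.
Then the class $\W$ of morphisms of $\pref A$ inverted by $F$ is a cartesian
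accessible localizer, and $\Loc(\W)$ is the essential image of $R$.
\end{lemma}

\begin{proof}
A trivial fibration $f:X\to Y$ has a section $s$, and lifting against
$X\amalg X\to X\times I$ gives an $I$-homotopy from $sf$ to the identity. Since
$F(X\times I)\simeq F(X)$, we get $f\in\W$. The other axioms of a cartesian
localizer are clear. The functor $\pref A\to\CC$ is accessible, so $\W$ is an
accessible and accessibly embedded subcategory of the category of arrows
\cite[5.4.6.6]{HTT}. Smith's theorem \cite[1.7 and 1.15]{Beke} then provides the
model category structure, so that the localizer $\W$ is accessible.

Let $\V$ be the class of morphisms of simplicial presheaves inverted by $F$. It is
a localizer containing $\Wv$. It contains $\W_\Delta$ because a simplicial presheaf
is the colimit in $\PP(A)$ of its rows. Conversely, let $f\in\V$. In the homotopy
category of $\W_\Delta$, the arrow $f$ is isomorphic to some $p^*(g)$. Then $F$
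inverts $g$, so $g\in\W$ and $f\in\W_\Delta$. Hence $\V=\W_\Delta$, which gives the
last assertion.
\end{proof}

\section{$n$-quasi-categories and Rezk $\Theta_n$-spaces}

This section fixes our conventions on $\Theta_n$ and states Ara's theorem. We let
$1\le n\le\omega$.

\begin{paragr}
The category $\Theta_0$ is terminal, $\Theta_n$ is the wreath product
$\Delta\wr\Theta_{n-1}$ \cite{BergerW}, and $\Theta_\omega$ is the union of the
$\Theta_k$. An object of $\Theta_n$ is written $[q;T_1,\dots,T_q]$, with $q\ge0$
and $T_i$ in $\Theta_{n-1}$. It is the strict $n$-category with objects
$0,\dots,q$, whose hom from $i$ to $j$ is $T_{i+1}\times\dots\times T_j$ if
$i\le j$ and is empty otherwise. The morphisms of $\Theta_n$ are the strict
functors. The \emph{globes} are $D_0=[0]$ and $D_k=[1;D_{k-1}]$. A \emph{$k$-arrow}
of a presheaf $X$ is a morphism $D_k\to X$.

The category $\Theta_n$ is a regular skeletal Reedy category; in particular, its
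only isomorphisms are identities. The nerve functor from strict $n$-categories to
$\pref{\Theta_n}$ is a fully faithful right adjoint (see \cite{Berger} and
\cite[5.8 and 5.10]{Ara}). We denote a strict category and its nerves by the same
letter.
\end{paragr}

\begin{paragr}\label{par:susp}
For $A_1,\dots,A_q$ in $\PP(\Theta_{n-1})$, Rezk defines a presheaf
$V[q](A_1,\dots,A_q)$ on $\Theta_n$ whose value at $[s;S_1,\dots,S_s]$ is
\[
\coprod_{\alpha:[s]\to[q]}\ \prod_{i=1}^{s}\ \prod_{\alpha(i-1)<j\le\alpha(i)}A_j(S_i).
\]
For representables, $V[q](T_1,\dots,T_q)=[q;T_1,\dots,T_q]$. The \emph{suspension}
of $A$ is $\Sigma A=V[1](A)$. If $C$ is a strict $(n-1)$-category, $\Sigma C$ is
the strict $n$-category with objects $0$ and $1$, with hom $C$ from $0$ to $1$, and
with no other non-identity arrows.

The fiber of $(\Sigma A)([s;S_1,\dots,S_s])$ over an element $\alpha$ of
$\Sigma(\ast)=D_1$ is a point if $\alpha$ is constant, and is $A(S_i)$ if
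$\alpha(i-1)<\alpha(i)$. By iteration, for each $\alpha:T\to D_j$, the functor
sending $A$ to the fiber of $(\Sigma^jA)(T)$ over $\alpha$ is either constant at a
point or the evaluation at an object of $\Theta_{n-j}$. It follows that
\[
\Sigma^j:\PP(\Theta_{n-j})\to\PP(\Theta_n)_{/D_j}
\]
preserves limits.

Let $J$ be the contractible groupoid on the set $\{0,1\}$. For $1\le k\le n$,
applying $\Sigma^{k-1}$ to $\{0,1\}\subset[1]\subset J$ gives inclusions
\[
\partial D_k\subset D_k\subset J_k .
\]
These three strict categories have the same underlying $(k-1)$-category. We still
call $0$ and $1$ the two $(k-1)$-arrows coming from $\{0,1\}$. A morphism from
$\partial D_k$ to a presheaf of sets is a pair of parallel $(k-1)$-arrows.
\end{paragr}

\begin{paragr}
Let $K$ be a set of integers $k$ with $1\le k\le n$. Reversing the $k$-arrows for
all $k\in K$ defines an automorphism $\delta_K$ of $\Theta_n$, and hence of its
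categories of presheaves. These automorphisms are the \emph{dualities}. The duality
$\delta_K$ exchanges the source and target morphisms $D_{k-1}\to D_k$ exactly when
$k\in K$. It is the identity on $\Theta_k$ if all the elements of $K$ are greater
than $k$.
\end{paragr}

\begin{paragr}\label{par:rezk}
Each $T$ in $\Theta_n$ is an iterated pushout of globes along iterated source and
target morphisms. The same pushout taken in $\pref{\Theta_n}$ is the \emph{spine}
$I_T\subset T$. The localizer $\WQ$ of \emph{$n$-quasi-categories} is generated by
the inclusions $I_T\to T$ and the morphisms $J_k\to D_{k-1}$ for $1\le k\le n$.
(The one for $k=1$ is a trivial fibration and may be omitted.) The localizer $\WR$
of \emph{Rezk $\Theta_n$-spaces} is generated by $\Wv$ and the images under $p^*$
of all these morphisms. Both are stable under the dualities.

We put $\CC_n=\Loc(\WR)$ and write $L:\PP(\Theta_n)\to\CC_n$ for the reflector. The
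representables belong to $\CC_n$, being strict categories whose invertible arrows
are identities. For finite $n$, Rezk's cartesian theorem (\cite{Rezk}, see
\cite[8.2]{Ara}) says that $L$ preserves finite products.

From now on, $\Real$ and $\Sing$ refer to the resolution by the contractible
groupoids on the sets $\{0,\dots,q\}$. These map to the point by trivial
fibrations, so this is a resolution for every $\Theta_n$-localizer.
\end{paragr}

\begin{thm}[Ara]\label{thm:ara}
We have $(\WQ)_\Delta=\WR$. Hence $(p^*,i_0^*)$ and $(\Real,\Sing)$ are Quillen
equivalences between $n$-quasi-categories and Rezk $\Theta_n$-spaces.
\end{thm}

\begin{proof}
For finite $n$, this is \cite[Theorems 8.3 and 8.4]{Ara}. We include the deduction
of the case $n=\omega$ (compare \cite{Gindi}). The inclusion
$\Theta_k\to\Theta_\omega$ has a left adjoint $t$. So left Kan extension along it
is $t^*$, which preserves colimits and products and sends the generators of
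paragraph~\ref{par:rezk} to generators. Any generator $f$ and any representable $T$
come from $\Theta_k$ for $k$ large. By Rezk's theorem for $\Theta_k$, the functor
$L$ inverts $f\times T$. Therefore $L$ preserves finite products.
Lemma~\ref{lemma:create}, with $I=J$, shows that $\WR$ is the simplicial completion
of a localizer containing $\WQ$. Conversely, the generators of $\WR$ lie in
$(\WQ)_\Delta$.
\end{proof}

\section{Transitive localizers}

We now introduce the hypothesis of our main theorem and express it in terms of
local presheaves. We keep $1\le n\le\omega$.

\begin{paragr}
Let $1\le k\le n$. The spine of $\Sigma^{k-1}[2]$ is the presheaf
$D_k\amalg_{D_{k-1}}D_k$ formed by two $k$-arrows $x\to y\to z$. Let $\lambda_k$ be
its inclusion into the presheaf obtained by attaching a $k$-arrow $x\to z$ along
$\partial D_k$.

An object $X$ of $\PP(\Theta_n)$ is \emph{transitive in dimension $k$} if every
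morphism to $X$ from the source of $\lambda_k$ extends along $\lambda_k$ up to
homotopy. For a presheaf of sets, this says that the relation ``there is a
$k$-arrow from $x$ to $y$'' on $(k-1)$-arrows is transitive. We say that $X$ is
\emph{transitive} if this holds for all $k$. The dualities preserve this property.

An accessible $\Theta_n$-localizer is \emph{transitive} (in dimension $k$) if all
its fibrant objects are.
\end{paragr}

\begin{lemma}\label{lemma:trans}
For an accessible $\Theta_n$-localizer $\W$, the following are equivalent:
\begin{enumerate}
\item $\W$ is transitive in dimension $k$;
\item $\lambda_k$ has a retraction in the homotopy category of $\W$;
\item every object of $\Loc(\W)$ is transitive in dimension $k$.
\end{enumerate}
They hold if $\W$ contains the spine inclusion of $\Sigma^{k-1}[2]$.
\end{lemma}

\begin{proof}
Condition (2) says that, in the homotopy category, every morphism out of the source
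of $\lambda_k$ extends along $\lambda_k$. This is equivalent to (3) by
paragraph~\ref{par:loc}. It is equivalent to (1) because a morphism to a fibrant
object extends along a cofibration as soon as it extends up to homotopy. Finally,
the spine inclusion factors through $\lambda_k$, so its invertibility implies~(2).
\end{proof}

\section{Embeddings into transitive presheaves}

The aim of this section is to show that higher categories can be embedded into
transitive presheaves in essentially one way. We let $1\le n\le m\le\omega$, and we
start with three lemmas in which $1\le k\le n$.

\begin{lemma}\label{lemma:limits}
Let $\DD$ be a full subcategory of $\PP(\Theta_n)$ closed under limits and
containing $D_k$. Then $\DD$ contains every object of $\Theta_k$, as well as
$\Sigma^{k-1}P$ for every poset $P$.
\end{lemma}

\begin{proof}
Retracts are limits, so $\DD$ contains $D_1=[1]$. Any poset embeds in a power of
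$[1]$, and an embedding of posets is the equalizer of its cokernel pair. So any
poset is the equalizer of two maps between powers of $[1]$, and belongs to $\DD$.
This settles the case $k=1$.

Let $k>1$. By paragraph~\ref{par:susp}, the presheaves $A$ on $\Theta_{n-1}$ such
that $\Sigma A\in\DD$ are closed under limits, and they include $D_{k-1}$. By
induction, $\DD$ contains the $\Sigma^{k-1}P$ and the $\Sigma T$ for $T$ in
$\Theta_{k-1}$. We conclude by the formula
\[
[q;T_1,\dots,T_q]\cong(\Sigma T_1\times\dots\times\Sigma T_q)\times_{[1]^q}[q],
\]
where $[q]\to[1]^q$ sends $i$ to the sequence of $i$ ones followed by $q-i$ zeros.
\end{proof}

\begin{lemma}\label{lemma:cosk}
Let $Y$ be in $\pref{\Theta_n}$. Every morphism
$Y|_{\Theta_{k-1}}\to J_k|_{\Theta_{k-1}}$ extends uniquely to a morphism
$Y\to J_k$.
\end{lemma}

\begin{proof}
As restriction preserves colimits, we may suppose that $Y=T$ is representable. The
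given morphism is then a strict functor between the underlying $(k-1)$-categories
of $T$ and $J_k$. It extends uniquely because, for every $j\ge k$, there is exactly
one $j$-arrow of $J_k$ from any $(j-1)$-arrow to any parallel one.
\end{proof}

\begin{lemma}\label{lemma:linear}
Let $M$ be an $\Ftwo$-vector space object of $\pref{\Theta_n}/D_{k-1}$. Every
morphism $D_k\to M$ over $D_{k-1}$ which sends the $(k-1)$-arrow $0$ to the zero
section extends to $J_k$.
\end{lemma}

\begin{proof}
The value of $J$ at $[q;T_1,\dots,T_q]$ is the set of all maps $[q]\to\Ftwo$. Thus
$J$ is a vector space object. By paragraph~\ref{par:susp}, $J_k$ is a vector space
object over $D_{k-1}$, with zero section $0$. Its fiber over a morphism
$T\to D_{k-1}$ is either zero or the space of maps $[q]\to\Ftwo$ for some $q$. In
the first case the fiber of $D_k$ is a point. In the second it is the subset of
non-decreasing maps $[q]\to\{0<1\}$, whose $q+1$ non-zero elements form a basis.

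Now $\pref{\Theta_n}/D_{k-1}$ is the category of presheaves on $\Theta_n/D_{k-1}$,
where free vector spaces are computed objectwise. Hence $J_k$ is the free vector
space object on the pointed object $(D_k,0)$.
\end{proof}

\begin{paragr}\label{par:setup}
For the rest of the section, $\CC$ is a full subcategory of $\PP(\Theta_m)$ closed
under limits and containing the representables, and
\[
R:\CC\to\PP(\Theta_n)
\]
is a fully faithful limit preserving functor whose values are transitive. Since $R$
preserves finite limits, it sends presheaves of sets to presheaves of sets.

We say that $R$ is \emph{$k$-standard} if $R(T)\cong T$, naturally for $T$ in
$\Theta_k$. Such isomorphisms are unique. They give equivalences
\begin{equation}\label{eq:restr}
(RX)(T)\simeq\Map(RT,RX)\simeq\Map(T,X)=X(T),
\end{equation}
natural in $X\in\CC$ and $T\in\Theta_k$. The functor $R$ is $0$-standard because it
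preserves the terminal object.
\end{paragr}

\begin{paragr}\label{par:relation}
Suppose that $R$ is $(k-1)$-standard, with $1\le k\le n$. For a poset $P$, the
object $\Sigma^{k-1}P$ is in $\CC$ by Lemma~\ref{lemma:limits}, and we put
\[
G(P)=R(\Sigma^{k-1}P).
\]
As $G(\ast)=D_{k-1}$, this defines a limit preserving functor from posets to
$\pref{\Theta_n}/D_{k-1}$. An element $x$ of $P$ gives a $(k-1)$-arrow
$G(\ast)\to G(P)$, which we also call $x$. By \eqref{eq:restr}, the presheaves
$G(P)$ and $\Sigma^{k-1}P$ have the same restriction to $\Theta_{k-1}$, so these
$(k-1)$-arrows are parallel.

Write $x\rel y$ if $G(P)$ has a $k$-arrow from $x$ to $y$. We will use the
following facts.
\begin{enumerate}
\item[(a)] The relation $\rel$ is transitive and is preserved by order preserving
maps.
\item[(b)] If $x_i\rel y_i$ in $P_i$ for each $i$, then $(x_i)\rel(y_i)$ in
$\prod_iP_i$.
\item[(c)] No morphism $G([1])\to G(\{0,1\})$ fixes both $0$ and $1$.
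\end{enumerate}
Fact (a) holds by hypothesis and by functoriality. For (b), the $k$-arrows
$x_i\to y_i$ all lie over the same $k$-arrow of $D_{k-1}$, namely the identity of
its top arrow. They therefore define a $k$-arrow of the product over $D_{k-1}$,
which is $G(\prod_iP_i)$. For (c), full faithfulness would give a morphism
$D_k\to\partial D_k$ fixing $0$ and $1$, whereas $\partial D_k$ has no $k$-arrow
from $0$ to $1$.
\end{paragr}

\begin{prop}\label{prop:direction}
Suppose that $R$ is $(k-1)$-standard. In the poset $[1]$, exactly one of the
relations $0\rel1$ and $1\rel0$ holds. If it is the first, there is an isomorphism
$R(D_k)\cong D_k$ fixing $0$ and $1$.
\end{prop}

\begin{proof}
The presheaves $G([1])=R(D_k)$ and $J_k$ have the same restriction to
$\Theta_{k-1}$. By Lemma~\ref{lemma:cosk}, this identification extends to a
morphism
\[
\gamma:G([1])\to J_k .
\]
It is bijective on $(k-1)$-arrows and fixes $0$ and $1$. The $k$-arrow $0\to1$ of
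$J_k$ is in its image only if $0\rel1$, and the $k$-arrow $1\to0$ only if $1\rel0$.

Suppose that neither relation holds. A strict functor $T\to J_k$ which misses these
two $k$-arrows factors through $\partial D_k$. So $\gamma$ factors through
$\partial D_k$. Composing with the morphism $\partial D_k\to G(\{0,1\})$ given by
the parallel pair $(0,1)$ contradicts (c).

Suppose that both relations hold. By (a), in any poset we have $x\rel y$ whenever
$x$ and $y$ are comparable, and hence whenever they are in the same connected
component. For $d\ge1$, let $Z_d$ be the set $\{0,\dots,d\}$ with the zigzag order
$0<1>2<\cdots$. In $P=\prod_{d\ge1}Z_d$, consider
\[
x=(0,0,0,\dots)\qquad\text{and}\qquad y=(1,2,3,\dots).
\]
By (b), we have $x\rel y$. But comparable elements of $P$ differ by at most $1$ in
each coordinate, so $x$ and $y$ are in different components. There is thus an order
preserving map from $P$ to the discrete poset $\{0,1\}$ sending $x$ to $0$ and $y$
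to $1$. Hence $0\rel1$ in $\{0,1\}$. In other words, there is a morphism
$D_k\to G(\{0,1\})$ over $D_{k-1}$ fixing $0$ and $1$.

Identify $\{0,1\}$ with $\Ftwo$. Since $G$ preserves products, $G(\{0,1\})$ is a
vector space object over $D_{k-1}$ with zero section $0$. By
Lemma~\ref{lemma:linear}, our morphism extends to $J_k\to G(\{0,1\})$. Its
composite with $\gamma$ again contradicts (c). The first assertion is proved.

Suppose finally that $0\rel1$ holds and $1\rel0$ does not. The first condition
gives a morphism $a:D_k\to R(D_k)$, and the second shows that $\gamma$ factors
through a morphism $b:R(D_k)\to D_k$. Both fix $0$ and $1$. The only endomorphism
of $D_k$ fixing $0$ and $1$ is the identity. The same is true of $R(D_k)$ by full
faithfulness. So $a$ and $b$ are inverse to each other.
\end{proof}

\begin{prop}\label{prop:step}
If $R$ is $(k-1)$-standard, with $1\le k\le n$, then $R$ or $\delta_{\{k\}}R$ is
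$k$-standard.
\end{prop}

\begin{proof}
The functor $\delta_{\{k\}}R$ satisfies the same hypotheses as $R$ and gives the
opposite relation~$\rel$. By Proposition~\ref{prop:direction}, we may thus assume
that $R(D_k)\cong D_k$ compatibly with sources and targets. As in \eqref{eq:restr},
this identifies the $k$-arrows of $RX$ with those of $X$, compatibly with sources
and targets.

Call a strict $k$-category \emph{thin} if any two parallel $k$-arrows are equal.
Thin $k$-categories are closed under limits. Since $R$ is fully faithful and
preserves limits, the presheaves $R(C)$, for $C$ a thin $k$-category belonging to
$\CC$, form a full subcategory of $\PP(\Theta_n)$ closed under limits. It contains
$D_k$, and hence $\Theta_k$ by Lemma~\ref{lemma:limits}. We obtain a functor
$T\mapsto C_T$ from $\Theta_k$ to thin $k$-categories and a natural isomorphism
$R(C_T)\cong T$.

By \eqref{eq:restr}, the underlying $(k-1)$-categories of $C_T$ and $T$ are
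naturally isomorphic. By the first paragraph, two $(k-1)$-arrows are joined by a
$k$-arrow in $C_T$ if and only if they are in $T$. Both $C_T$ and $T$ are thin, so
the isomorphism extends uniquely to $C_T\cong T$. The extension is natural, because
a functor to a thin $k$-category is determined by its effect on $(k-1)$-arrows.
Thus $R(T)\cong R(C_T)\cong T$ naturally.
\end{proof}

\begin{thm}\label{thm:embedding}
Under the hypotheses of paragraph~\ref{par:setup}, we have $m=n$, and $R$ is
equivalent to the restriction to $\CC$ of a unique duality. The space of
automorphisms of $R$ is contractible.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:step} for $k=1,2,\dots$ in turn, and let $K$ be the set
of dimensions in which a reversal was made. Reversals in dimensions greater than
$k$ do not affect $\Theta_k$, so $\delta_KR$ is $k$-standard for every $k\le n$.
When $n=\omega$, the isomorphisms obtained for the various $k$ agree by uniqueness.
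By \eqref{eq:restr}, the functor $\delta_KR$ is then $X\mapsto X|_{\Theta_n}$.

If $m>n$, this functor inverts $\partial D_{n+1}\to D_{n+1}$, which is a morphism
of $\CC$ by Lemma~\ref{lemma:limits}. This contradicts full faithfulness. So $m=n$
and $R\simeq\delta_K|_\CC$. The set $K$ is determined by the effect of $R$ on the
source and target morphisms of the globes. Finally, by the Yoneda lemma, the
automorphisms of the inclusion $\CC\to\PP(\Theta_n)$ are those of the inclusion
$\Theta_n\to\CC$. These form a contractible space, as $\Theta_n$ is an ordinary
category without non-trivial automorphisms.
\end{proof}

\section{Comparison with Rezk $\Theta_m$-spaces}

We now return to model categories and prove the converse of Ara's theorem. We keep
$1\le n\le m\le\omega$.

\begin{paragr}
A $(\Theta_m\times\Delta)$-localizer $\V$ will be called \emph{subcanonical} if it
is accessible, contains $\Wv$, and the representables belong to $\Loc(\V)$.
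Examples are the localizer of Rezk $\Theta_m$-spaces, its variants in which some
completeness conditions are left out, and, for finite $m$, Rezk's localizers of
$(m+j,m)$-categories for $j\ge-1$.
\end{paragr}

\begin{thm}\label{thm:general}
Let $\W$ be an accessible transitive $\Theta_n$-localizer and let $\V$ be a
subcanonical $(\Theta_m\times\Delta)$-localizer. If $m>n$, their homotopy theories
are not equivalent. If $m=n$, the space of equivalences $\Loc(\V)\to\Loc(\W)$ is
equivalent to the set of dualities $\delta$ such that $\delta(\V)=\W_\Delta$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:trans}, the composite of an equivalence with the inclusion
$\Loc(\W)\subset\PP(\Theta_n)$ satisfies the hypotheses of
paragraph~\ref{par:setup}, with $\CC=\Loc(\V)$. By Theorem~\ref{thm:embedding}, we
have $m=n$, and the equivalence is the restriction of a unique duality $\delta$ and
has a contractible space of automorphisms. By paragraph~\ref{par:loc}, a duality
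carries $\Loc(\V)$ onto $\Loc(\W)$ if and only if it carries $\V$ onto $\W_\Delta$.
\end{proof}

\begin{thm}\label{thm:main}
Let $1\le n\le m\le\omega$ and let $\W$ be an accessible transitive
$\Theta_n$-localizer. Equip $\pref{\Theta_n}$ with the model category structure of
$\W$, and $\pref{\Theta_m\times\Delta}$ with that of Rezk $\Theta_m$-spaces. The
following are equivalent:
\begin{enumerate}
\item the two model categories have equivalent homotopy theories;
\item $m=n$ and $\W$ is the localizer of $n$-quasi-categories;
\item $m=n$ and $(p^*,i_0^*)$ is a Quillen equivalence;
\item $m=n$ and $(\Real,\Sing)$ is a Quillen equivalence.
\end{enumerate}
In this case, every equivalence of homotopy theories is the one induced by $p^*$
followed by a unique duality.
\end{thm}

\begin{proof}
Assume (1). By Theorem~\ref{thm:general}, we have $m=n$ and $\W_\Delta=\delta(\WR)$
for some duality $\delta$. As $\WR$ is stable under dualities,
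Theorem~\ref{thm:ara} gives $\W_\Delta=(\WQ)_\Delta$. Hence $\W=\WQ$, which is (2).
Condition (2) implies (3) and (4) by Theorem~\ref{thm:ara}, and each of these
implies (1). The last assertion follows from Theorem~\ref{thm:general}, since $p^*$
induces the identity of $\CC_n$ under the identifications of
paragraph~\ref{par:loc}.
\end{proof}

\begin{coro}
The localizer $\WQ$ is the only accessible $\Theta_n$-localizer which has the
homotopy theory of Rezk $\Theta_n$-spaces and contains the spine inclusions of the
objects $\Sigma^{k-1}[2]$, $1\le k\le n$. In particular, for $1<n<\omega$, no
zigzag of Quillen equivalences relates the model category of Cisinski and Joyal to
that of Rezk $\Theta_n$-spaces.
\end{coro}

\begin{proof}
Such a localizer is transitive by Lemma~\ref{lemma:trans}. For $1<n<\omega$, the
localizer generated by the spine inclusions differs from $\WQ$ by
\cite[Corollary~6.21]{Ara}.
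\end{proof}

\begin{coro}\label{coro:endo}
Every fully faithful limit preserving functor $\CC_n\to\CC_n$ is a duality. In
particular, no proper reflective subcategory of $\CC_n$ is equivalent to $\CC_n$.
\end{coro}

\begin{proof}
The objects of $\CC_n$ are transitive, so Theorem~\ref{thm:embedding} applies.
\end{proof}

\begin{rem}
For equivalences and finite $n$, the corollary is due to To\"en \cite{Toen} when
$n=1$ and to Barwick and Schommer-Pries \cite{BSP} in general. We have not used
their results.
\end{rem}

\begin{rem}
Uniqueness fails for $1\le m<n$. The usual model for $(\infty,m)$-categories on
$\pref{\Theta_n}$ is obtained by adding to $\WQ$ the morphisms $D_k\to D_{k-1}$ for
$k>m$. Lemma~\ref{lemma:create}, applied to the functor
$X\mapsto L(X|_{\Theta_m})$ with values in $\CC_m$, gives another one, in which
$D_{m+1}\to D_m$ is not a weak equivalence. It is transitive, because the
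restriction of $\lambda_k$ to $\Theta_m$ is $\lambda_k$ for $k\le m$ and is
invertible for $k>m$.
\end{rem}

\section{On the transitivity hypothesis}

In this section, we show that Theorem~\ref{thm:main} is false for general
localizers, by constructing a model in which the arrows of top dimension are spans.
The integer $n\ge1$ is now finite. We begin with simplicial sets.

\begin{paragr}
Let $e:\Delta\to\Delta$ be the functor $[q]\mapsto[q]\star[q]^{\mathrm{op}}$. We
write
\[
e[q]=\{l_0<\dots<l_q<r_q<\dots<r_0\},\qquad |l_i|=|r_i|=i.
\]
The functor $e^*$ is the edgewise subdivision. It sends the simplex $e[q]$ to the
poset $E_q$ of pairs $(v,w)$ of elements of $e[q]$ with $v\le w$, where
$(v,w)\le(v',w')$ if $v\le v'\le w'\le w$. The poset $E_0$ is a span
$x\leftarrow o\to y$, with $o=(l_0,r_0)$, $x=(l_0,l_0)$ and $y=(r_0,r_0)$.

Let $e_*$ be the right adjoint of $e^*$. For a simplicial set $Y$, the edges of
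$e_*Y$ are the spans of $Y$, and the $q$-simplices of $e^*e_*Y$ are the morphisms
$E_q\to Y$. The counit $\varepsilon:e^*e_*Y\to Y$ is the restriction along
\[
c:[q]\to E_q,\qquad c(i)=(l_i,r_i).
\]
\end{paragr}

\begin{prop}\label{prop:counit}
For every simplicial set $Y$, the counit $\varepsilon:e^*e_*Y\to Y$ is a weak
equivalence of Joyal's model category.
\end{prop}

\begin{proof}
Put $X=e^*e_*Y$. Define $\mu:E_q\to[q]$ by $\mu(v,w)=\min(|v|,|w|)$. We have
$c(i)\le z$ if and only if $i\le\mu(z)$. So $\mu$ is order preserving, $\mu c$ is
the identity, and $c\mu(z)\le z$. As $\mu$ is natural in $[q]$, it induces a
section $\mu^*:Y\to X$ of $\varepsilon$.

For $t:[q]\to[1]$, define $h_t:E_q\to E_q$ by
\[
h_t(z)=\begin{cases}c\mu(z)&\text{if }t\mu(z)=0,\\ z&\text{if }t\mu(z)=1.\end{cases}
\]
This map is order preserving, since $t\mu$ is order preserving and $c\mu(z)\le z$.
It is natural in $([q],t)$. Hence $(\sigma,t)\mapsto\sigma h_t$ is a homotopy
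$H:X\times\Delta_1\to X$ from $\mu^*\varepsilon$ to the identity.

We claim that, for each vertex $\sigma:E_0\to Y$ of $X$, the edge $H(\sigma,-)$ is
invertible in the fundamental category of $X$. By naturality in $Y$, we may take
$Y=E_0$ and $\sigma$ the identity. Given a word $\mathbf w$ of length $2q+2$ in the
letters $o,x,y$, indexed by $e[q]$, let $\langle\mathbf w\rangle:E_q\to E_0$ send
$(v,v)$ to the letter in position $v$ and all the other pairs to $o$. This is order
preserving, since the $(v,v)$ are maximal and $o$ is the least element. It is thus
a $q$-simplex of $X$, and its face $d_i$ is obtained by deleting the letters in
positions $l_i$ and $r_i$.

The edge $H(\sigma,-)$ is $a=\langle oxyo\rangle$. Put $b=\langle xooy\rangle$. Let
$\tau$ be obtained from $\langle xxxyyy\rangle$ by changing the values at
$(l_0,l_1)$ and $(l_1,l_2)$ to $x$, and those at $(r_2,r_1)$ and $(r_1,r_0)$ to
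$y$. It is still order preserving. We have the following faces:
\[
\begin{array}{c|ccc}
 & d_2 & d_0 & d_1\\ \hline
\langle oxooyo\rangle & a & b & \langle oooo\rangle\\
\langle xoxyoy\rangle & b & a & \langle xxyy\rangle\\
\tau & s_0\sigma & s_0\sigma & \langle xxyy\rangle
\end{array}
\]
The edge $\langle oooo\rangle$ is degenerate, so the first row shows that $ba$ is
an identity. The last two rows show that $ab$ is an identity. This proves the
claim.

Let $j:X\to Z$ be a weak equivalence to a quasi-category. The natural
transformation $jH$ has invertible components, and so is invertible
\cite[Corollary~3.5.12]{CisBook}. Therefore $\mu^*\varepsilon$ is the identity in
the homotopy category. Since $\varepsilon\mu^*$ is the identity, $\varepsilon$ is a
weak equivalence.
\end{proof}

\begin{paragr}
Define $u:\Theta_n\to\Theta_n$ by induction on $n$: it is $e$ for $n=1$, and
\[
u[q;T_1,\dots,T_q]=[q;uT_1,\dots,uT_q]
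\]
for $n>1$. We have an adjunction $(u^*,u_*)$ on presheaves, of sets or of spaces.
For $n>1$, the formula of paragraph~\ref{par:susp} gives
\begin{equation}\label{eq:uV}
u^*V[q](A_1,\dots,A_q)=V[q](u^*A_1,\dots,u^*A_q).
\end{equation}
\end{paragr}

\begin{prop}\label{prop:counitn}
For every $X$ in $\CC_n$, the counit $u^*u_*X\to X$ in $\PP(\Theta_n)$ is inverted
by $L$.
\end{prop}

\begin{proof}
Let $n=1$. The functor $e^*$ is left Quillen for the injective model category
structure. So, if $X$ is represented by an injectively fibrant simplicial presheaf,
the counit can be computed strictly, one row at a time. Each row is a weak
equivalence of Joyal's model category by Proposition~\ref{prop:counit}. This model
category is that of $1$-quasi-categories \cite[Section~5]{Ara}, and we conclude by
Theorem~\ref{thm:ara}.

Let $n>1$. We use the terminology of the appendix. By \eqref{eq:uV}, the functor
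$u^*$ sends Segal maps to Segal maps, commutes with $\Sigma$ and fixes $D_0$. By
adjunction and Lemma~\ref{lemma:segal}, the presheaf $u_*X$ is horizontally Segal,
has the same space of objects as $X$, and has homs $u_*(X(x,y))$. By the definition
of $u$, it follows that $u^*u_*X$ is horizontally Segal, with the same space of
objects and with homs $u^*u_*(X(x,y))$. The counit is the identity on objects and
is the counit on homs. Since $X(x,y)$ is in $\CC_{n-1}$, the result follows by
induction from Proposition~\ref{prop:enrich}.
\end{proof}

\begin{thm}\label{thm:span}
Let $1\le n<\omega$, and let $\WS$ be the class of morphisms $f$ of
$\pref{\Theta_n}$ such that $u^*(f)$ belongs to $\WQ$.
\begin{enumerate}
\item The class $\WS$ is a cartesian accessible $\Theta_n$-localizer.
\item The functor $p^*u^*$ is a left Quillen equivalence from its model category to
that of Rezk $\Theta_n$-spaces.
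\item This localizer is transitive in every dimension $k<n$ but not in dimension
$n$. In particular, it differs from $\WQ$.
\end{enumerate}
\end{thm}

\begin{proof}
The functor $F=Lu^*:\PP(\Theta_n)\to\CC_n$ preserves finite products. Its right
adjoint, the restriction of $u_*$, is fully faithful by
Proposition~\ref{prop:counitn}. We have $u^*J\cong J\times J$ if $n=1$ and
$u^*J\cong J$ if $n>1$, so $F(J)$ is terminal. Lemma~\ref{lemma:create} gives (1)
and shows that $F$ identifies the homotopy theory of $\WS$ with $\CC_n$. The left
adjoint $p^*u^*$ preserves monomorphisms and weak equivalences and induces this
identification, whence (2).

For $k<n$, formula \eqref{eq:uV} shows that $u^*$ fixes the spine inclusion of
$\Sigma^{k-1}[2]$. So $\WS$ is transitive in dimension $k$ by
Lemma~\ref{lemma:trans}. If it were also transitive in dimension $n$, the right
adjoint of $F$ would be a duality by Theorem~\ref{thm:embedding}, and we would have
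$F(D_n)\simeq D_n$. But $u^*D_n=\Sigma^{n-1}E_0$ already belongs to $\CC_n$ by
Lemma~\ref{lemma:limits}, and it is not isomorphic to $D_n=\Sigma^{n-1}[1]$.
\end{proof}

\appendix

\section{Weak equivalences and homs}

This appendix proves the criterion used in Proposition~\ref{prop:counitn}. The two
lemmas are versions of results of Rezk \cite{Rezk} and of Bergner and Rezk
\cite{BR}, respectively; we give proofs in the form that we need. The integer
$n\ge1$ is finite.

\begin{paragr}
For $X$ in $\PP(\Theta_n)$, put $X_0=X(D_0)$. For $x,y$ in $X_0$, the \emph{hom}
$X(x,y)$ is the presheaf on $\Theta_{n-1}$ sending $T$ to the fiber of
$X(\Sigma T)\to X_0\times X_0$ over $(x,y)$. This construction is right adjoint to
$\Sigma$, regarded as a functor to presheaves with two base points. The \emph{Segal
maps} are the morphisms
\[
\Sigma A_1\amalg_{D_0}\dots\amalg_{D_0}\Sigma A_q\to V[q](A_1,\dots,A_q).
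\]
We say that $X$ is \emph{horizontally Segal} if it is local with respect to those
in which the $A_j$ are representable. We recall from \cite{Rezk} that the objects
of $\CC_n$ are horizontally Segal with homs in $\CC_{n-1}$, and that constant
presheaves belong to $\CC_n$. Here $\CC_0$ is the $\infty$-category of spaces.
\end{paragr}

\begin{lemma}\label{lemma:segal}
A horizontally Segal presheaf is local with respect to every Segal map.
\end{lemma}

\begin{proof}
Each summand in the formula for $V[q]$ involves $A_j$ at most once. So both sides
of a Segal map preserve, in each variable, the colimits indexed by weakly
contractible $\infty$-categories. Every presheaf is such a colimit of
representables and of $\varnothing$. We may therefore suppose that each $A_j$ is
representable or empty. The Segal map is then a coproduct of Segal maps of
representables, obtained by cutting at the empty entries.
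\end{proof}

\begin{lemma}\label{lemma:diag}
Let $d:\Delta\times\Theta_{n-1}\to\Theta_n$ send $([q],S)$ to $[q;S,\dots,S]$. If
$Z$ is horizontally Segal, then $\Map(X,Z)\to\Map(d^*X,d^*Z)$ is an equivalence for
every $X$.
\end{lemma}

\begin{proof}
We may suppose $X$ representable. For $X=D_0$, both sides are $Z_0$. The presheaf
$d^*\Sigma T$ is obtained from the representable $([1],T)$ by collapsing each of
its two ends $([0],T)$ to a point. As $d^*Z([0],T)=Z_0$, this settles the case
$X=\Sigma T$.

It now suffices to show that $d^*Z$ is local with respect to the image under $d^*$
of the Segal map of $T_1,\dots,T_q$. At an object $S$ of $\Theta_{n-1}$, this image
is the Segal map, in $\PP(\Delta)$, of the sets $T_1(S),\dots,T_q(S)$. By
Lemma~\ref{lemma:segal} for $n=1$, it is inverted by the reflection onto Segal
spaces. Since each $d^*Z(-,S)$ is a Segal space, the assertion follows.
\end{proof}

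\begin{prop}\label{prop:enrich}
Let $n>1$ and let $f:X\to Y$ be a morphism of horizontally Segal presheaves on
$\Theta_n$. If $X_0\to Y_0$ is an equivalence and $L$ inverts all the morphisms
$X(x,y)\to Y(fx,fy)$, then $L$ inverts $f$.
\end{prop}

\begin{proof}
Regard $d^*X$ as a simplicial object of $\PP(\Theta_{n-1})$. Its term of degree $q$
lies over the constant presheaf $X_0^{q+1}$, with fibers
\[
X(x_0,x_1)\times\dots\times X(x_{q-1},x_q).
\]
It is thus the colimit of these products over the space $X_0^{q+1}$, and likewise
for $Y$. As $L$ preserves colimits and finite products, it inverts $d^*f$ in each
degree.

Let $Z$ be in $\CC_n$. Each term of $d^*Z$ lies over a constant presheaf and has
its fibers in $\CC_{n-1}$. The generators of paragraph~\ref{par:rezk} have
representable targets and constant presheaves are local, so any morphism from the
source or the target of a generator to a constant presheaf is constant, in an
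essentially unique way. Locality can therefore be checked on fibers, and each term
of $d^*Z$ belongs to $\CC_{n-1}$. It follows that $\Map(d^*f,d^*Z)$ is an
equivalence. By Lemma~\ref{lemma:diag}, so is $\Map(f,Z)$.
\end{proof}

\end{document}
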